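\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\title{From winning strategy to multi-player Nash equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two players, determinacy of a game structure transfers into existence of pure Nash equilibria. This article proves a transfer theorem for any finite number of players. Call a duel the two-player structure that opposes one player to the team of all the others, each side being restricted to some of its strategies. If every duel is determined, then a pure Nash equilibrium exists for all preferences without infinite ascending sequences, however large the strategy sets. For finite structures the $2\times2$ duels suffice. In particular, total tightness implies Nash-solvability, which Boros, \v{C}epek and Gurvich proved for three players and left open for four or more. The theorem extends, through Borel determinacy, to infinite games with simultaneous moves. The article also refutes the three-player transfer statement that Le Roux left open. It shows that Nash-solvability of three-player structures is coNP-complete, even among the structures that satisfy all the hypotheses of that statement.
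\end{abstract}

\section{Introduction}\label{sect:intro}

A basic question of game theory is whether several decision makers can settle on choices that none of them wishes to revise. Nash's theorem says that they can, provided that they randomise and evaluate outcomes by numbers. If they only rank the outcomes and choose deterministically, an equilibrium may fail to exist. One then looks for rules of interaction, or game structures, that have an equilibrium whatever the preferences. Such structures are called Nash-solvable.

Logic and computer science provide many theorems of a seemingly weaker kind. They concern two players, one of whom wins while the other loses, and they state determinacy: one player has a winning strategy. For two players the weakness is only apparent. Gurvich~\cite{Gurvich75,Gurvich89} proved that a finite two-player structure is Nash-solvable exactly when it is determined (or tight, in his terminology). Le Roux~\cite{LeRoux14} proved such a transfer for infinite structures, under conditions on preferences or cardinalities, and applied it to Borel, parity and Muller games.

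For three players, it is not enough that each player be in a determined game against the other two~\cite{Gurvich89}. Two ways of strengthening the hypothesis have been proposed, and each led to an open question. The first is due to Le Roux~\cite[Section~4.2]{LeRoux14}. Assume that merging two players, or fixing the strategy of one, always gives a determined structure. Assume also that equilibria exist for all preferences of height at most $h$. Must the structure be Nash-solvable? He refuted this for $h=2$ and left every $h\geq3$ open.

The second way requires determinacy to survive the deletion of strategies. A finite structure is totally tight if, for every split of the players into two teams, every $2\times2$ substructure of the resulting two-player structure is determined. For two players this rules out cycles of improvements~\cite{Kukushkin07,BGMP10}. Boros, \v{C}epek and Gurvich~\cite{BCG12} showed that with three players it implies neither acyclicity nor dominance-solvability. They proved that it still implies Nash-solvability, and left the case of four or more players open.

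This article answers both questions. The second has a positive answer for every number of players. Only the splits into one player and all the others are needed, and the theorem extends to arbitrary strategy sets. The first question has a negative answer for every $h$. Indeed, deciding Nash-solvability under its hypotheses is as hard as deciding it in general, namely coNP-complete. All equilibria in this article are pure.

Section~\ref{sect:example} shows the main idea on an election, Section~\ref{sect:def} gives the definitions, and Section~\ref{sect:main} states the results and proves a special case. Section~\ref{sect:transfer} proves the transfer theorem. Section~\ref{sect:app} applies it to classes of structures and to infinite concurrent games. Section~\ref{sect:lim} proves the negative results, and Section~\ref{sect:concl} concludes.

\subsection{From an election to the general idea}\label{sect:example}

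Three candidates $X$, $Y$ and $Z$ compete, and the highest score wins. Candidate $X$ has $3$ points. Players $a$ and $b$ may give $4$ and $2$ points to $Y$, respectively, and player $c$ may give $5$ points to $Z$. Each player either votes (strategy $1$) or abstains (strategy $0$). Below, $a$ chooses the row, $b$ the column and $c$ the array.
\[
\begin{array}{c|c|c|}
\multicolumn{1}{c}{c=0}&\multicolumn{1}{c}{0}&\multicolumn{1}{c}{1}\\\cline{2-3}
0&X&X\\\cline{2-3}
1&Y&Y\\\cline{2-3}
\end{array}
\hspace{2cm}
\begin{array}{c|c|c|}
\multicolumn{1}{c}{c=1}&\multicolumn{1}{c}{0}&\multicolumn{1}{c}{1}\\\cline{2-3}
0&Z&Z\\\cline{2-3}
1&Z&Y\\\cline{2-3}
\end{array}
\]
Players need not like their own candidate. Let $X\prec_aY\prec_aZ$ and $Z\prec_bY\prec_bX$ and $Y\prec_cZ\prec_cX$.

When everybody abstains, $a$ gains by voting, and then $c$ gains by voting too. Suppose instead that $b$ joins $a$ at once. This does not change the winner, but it leaves $c$ powerless. The resulting profile $(1,1,0)$ is the only Nash equilibrium of the game.

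The example has one useful feature: a vote either changes nothing or elects the voter's candidate. We will see that determinacy of the $2\times2$ duels forces this feature on every finite game, once dominated strategies are removed. The general proof then alternates two steps: one player improves, and the others rally to the new outcome. The difficulty is that a player may have strategies supporting several outcomes, and may prefer a weak one to a strong one.

\subsection{Definitions}\label{sect:def}

\begin{definition}[Structures, games, Nash equilibria]
A structure is a tuple $\langle A,(S_a)_{a\in A},O,v\rangle$, where $A$ is a finite non-empty set of players, each $S_a$ is a non-empty set of strategies, and $v:\prod_{a\in A}S_a\to O$ maps the profiles to outcomes. Write $S_{-a}:=\prod_{b\neq a}S_b$, and $v(x,y)$ for the outcome of $x\in S_a$ against $y\in S_{-a}$.

A game is a structure with one binary relation $\prec_a$ over $O$ for each player, called his preference. Player $a$ can improve on a profile $s$ if $v(s)\prec_av(x,s_{-a})$ for some $x\in S_a$. A Nash equilibrium is a profile on which no player can improve.
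\end{definition}

\begin{definition}[Nash-solvability]
A preference $\prec$ is terminating if there is no infinite sequence $o_0\prec o_1\prec\cdots$. It has height at most $h$ if there is no sequence $o_0\prec\dots\prec o_h$. A structure is Nash-solvable if it has a Nash equilibrium for all terminating preferences.
\end{definition}

Termination cannot be dropped: a single player who chooses from an infinite ascending sequence can always improve.

\begin{remark}\label{rem:linear}
A terminating preference has a rank function $\rho$ from $O$ to the ordinals such that $o\prec o'$ implies $\rho(o')<\rho(o)$. Breaking ties by a well-order extends $\prec$ to a linear order in which every non-empty set has a greatest element. An equilibrium for extended preferences is an equilibrium for the original ones. So it suffices to test Nash-solvability on terminating linear orders. For these, best replies always exist.
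\end{remark}

\begin{definition}[Determinacy]
A two-player structure $v:X\times Y\to O$ is determined if, for every $W\subseteq O$, either some $x\in X$ satisfies $v(x,Y)\subseteq W$, or some $y\in Y$ satisfies $v(X,y)\cap W=\emptyset$.
\end{definition}

\begin{definition}[Merges, slices, duels]
Merging a set of players replaces them by one player whose strategies are their joint strategies. A slice is obtained by fixing the strategy of one player. A duel of player $a$ is the restriction of $v$ to $X\times Y$, where $X\subseteq S_a$ and $Y\subseteq S_{-a}$ are non-empty. It is small if $|X|=|Y|=2$.
\end{definition}

\begin{remark}\label{rem:line}
A $2\times2$ structure is determined iff it has a constant row or a constant column.
\end{remark}

\begin{proof}
If no line is constant, no outcome of the main diagonal occurs on the other diagonal. Taking for $W$ the outcomes of the main diagonal gives Matching Pennies, where nobody has a winning strategy. Conversely, suppose by symmetry that a row is constant. If neither row lies within $W$, take an entry outside $W$ in the other row. Its column misses $W$.
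\end{proof}

\subsection{Main results and proof for two strategies}\label{sect:main}

\begin{theorem}[Multi-player equilibrium transfer]\label{thm:transfer}
A structure whose duels are all determined is Nash-solvable. If the strategy sets are finite, it suffices that the small duels be determined.
\end{theorem}

The hypothesis involves two-player win-lose games only. It is stronger than determinacy, so for two players the theorem does not contain those of~\cite{Gurvich75,LeRoux14}. The next theorem shows that with three players, milder hypotheses give no guarantee.

\begin{theorem}[No transfer from slices and merges]\label{thm:no}
Let $h\geq1$. Let $\mathcal D_h$ be the class of the finite three-player structures such that:
\begin{itemize}
\item every slice is determined, and so is every structure obtained by merging two players;
\item there is a Nash equilibrium whenever the preferences are terminating and at least one of them has height at most $h$.
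\end{itemize}
Some structures in $\mathcal D_h$ are not Nash-solvable. Moreover, deciding whether a three-player structure given by its table is Nash-solvable is coNP-complete, and it remains coNP-hard on $\mathcal D_h$.
\end{theorem}

The proposition below is the case of Theorem~\ref{thm:transfer} that covers the election.

\begin{proposition}\label{prop:binary}
Assume that $S_a=\{0,1\}$ for all $a$, and that each player $a$ has an outcome $c_a$ with $v(1,y)\in\{c_a,v(0,y)\}$ for all $y\in S_{-a}$. Then the structure is Nash-solvable.
\end{proposition}

\begin{proof}
Identify a profile with the set of the players who play $1$. Call a party a class of players with the same $c_a$. Consider the unions of parties $P$ such that no member of $P$ can improve on $P$. The empty set is one, so there is a maximal one, $P$.

Suppose that some $a\notin P$ can improve on $P$. Then $v(P)\prec_a v(P\cup\{a\})=c_a$. Add the whole party of $a$ to $P$. The outcome is $c_a$. It remains $c_a$ if a member of $P$ abstains, since he belongs to another party. It remains $c_a$ if a new member other than $a$ abstains. If $a$ abstains, it is $c_a$ or $v(P)$. So no member of the larger set can improve, which contradicts maximality. Hence $P$ is a Nash equilibrium.
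\end{proof}

\section{The multi-player transfer theorem}\label{sect:transfer}

Throughout this section the preferences are terminating linear orders, as Remark~\ref{rem:linear} allows. The proof has three parts. It first reduces the game to a finite one, then orders the remaining strategies, and finally finds an equilibrium by climbing these orders.

\begin{lemma}[Finitely many best replies suffice]\label{lem:finite}
If all duels of player $a$ are determined, some finite subset of $S_a$ contains a best reply to every $y\in S_{-a}$.
\end{lemma}

\begin{proof}
Assume otherwise. Recursively choose $y_k\in S_{-a}$ to which none of $x_0,\dots,x_{k-1}$ is a best reply, and let $x_k$ be a best reply to $y_k$. Put $e_k:=v(x_k,y_k)$. Then
\begin{equation}\label{eq:ladder}
v(x_j,y_k)\prec_a e_k\qquad\text{for all }j<k,
\end{equation}
and this passes to subsequences. By Ramsey's theorem and termination, we may assume that $(e_k)$ is constant or strictly decreasing.

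We may also assume that no $v(x_k,y_{k+1})$ belongs to $W:=\{e_0,e_1,\dots\}$. In the constant case this follows from~\eqref{eq:ladder}. In the decreasing case, select a subsequence one index at a time. At each step, skip the indices $l$ such that $e_l=v(x_j,y_k)$ for two indices $j<k$ already selected. There are finitely many, since the $e_l$ are distinct. After renumbering, $v(x_k,y_{k+1})$ differs from $e_l$ by~\eqref{eq:ladder} when $l\leq k+1$, and by the selection when $l>k+1$.

Consider the duel with $X:=\{x_0,x_1,\dots\}$ and $Y:=\{y_0,y_1,\dots\}$. For all $k$ we have $v(x_k,y_{k+1})\notin W$ and $v(x_k,y_k)\in W$. So this duel is not determined, a contradiction.
\end{proof}

The next definition generalises the election of Section~\ref{sect:example}.

\begin{definition}[Ordered structures]\label{def:ordered}
A structure is ordered if each $S_a$ is a finite linear order, with least element $0$, and each strategy $x\neq0$ has a colour $c(x)\in O$ such that
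\begin{equation}\label{eq:order}
v(x,y)\in\{c(x),\,v(x',y)\}\qquad\text{for all }x'<x\text{ in }S_a\text{ and all }y\in S_{-a}.
\end{equation}
\end{definition}

Condition~\eqref{eq:order} will be read in two ways. \emph{Raising} a strategy to $x$ either keeps the outcome or turns it into $c(x)$. \emph{Lowering} a strategy from $x$ keeps the outcome, unless that outcome was $c(x)$.

A strategy $x\in S_a$ is dominated if some other $x'\in S_a$ satisfies $v(x,y)\preceq_av(x',y)$ for all $y$. The comparison between strategies in the next proof, and the idea of attaching an outcome to a strategy, come from~\cite{BGMP10,BCG19}. The comparison may have cycles. The point of the lemma is that every cycle contains a dominated strategy.

\begin{lemma}[Ordering the strategies]\label{lem:ordering}
Consider a game with finite strategy sets and no dominated strategy. If its small duels are determined, then its structure is ordered, for suitable orders and colours.
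\end{lemma}

\begin{proof}
Fix a player $a$. For distinct $x,x'\in S_a$, write $x\xrightarrow{o}x'$ if $v(x,y)\in\{o,v(x',y)\}$ for all $y$.

\emph{Any two strategies are joined by an arrow.} Consider the pairs $(v(x,y),v(x',y))$ whose two components differ. By Remark~\ref{rem:line}, any two such pairs agree in one component. If all have the same first component $o$, then $x\xrightarrow{o}x'$. Otherwise two of them have different first components, and hence the same second component $o$. Any further pair differs from one of these two in its first component, so its second component is $o$ as well. Then $x'\xrightarrow{o}x$.

\emph{The arrows form no cycle.} Suppose that
\[x_0\xrightarrow{o_0}x_1\xrightarrow{o_1}\cdots\xrightarrow{o_{k-1}}x_k=x_0,\qquad k\geq2,\]
where, after rotation, $o_0$ is the worst of the $o_j$ for player $a$. Let $y$ satisfy $v(x_0,y)\neq v(x_1,y)$, so that $v(x_0,y)=o_0$. The sequence $v(x_1,y),\dots,v(x_k,y)$ is not constant. Let $j\geq1$ be least with $v(x_j,y)\neq v(x_{j+1},y)$. Then $v(x_1,y)=v(x_j,y)=o_j\succeq_ao_0$. So $x_1$ dominates $x_0$, a contradiction.

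Hence the arrows define a linear order, where $x'<x$ iff an arrow leads from $x$ to $x'$.

\emph{Arrows leaving the same strategy have the same label.} Let $x''<x'<x$, with $x\xrightarrow{o}x'$ and $x\xrightarrow{o'}x''$ and $x'\xrightarrow{e}x''$. Suppose that $o\neq o'$. Whenever $v(x,y)\neq v(x',y)$, the first arrow gives $v(x,y)=o$. The second then gives $v(x'',y)=o\neq v(x',y)$, and the third gives $v(x',y)=e$. So $x'\xrightarrow{e}x$, which closes a cycle. Thus $o=o'$, and this common label serves as $c(x)$.
\end{proof}

The next three lemmas concern a game on an ordered structure. For an outcome $o$, let $T^o_a$ be the greatest strategy of player $a$ that has colour $o$, or $0$ if there is none. The profile $T^o$ is the one in which everybody rallies to $o$. A strategy $x\in S_a$ \emph{excludes} $o$ if $v(x,y)\neq o$ for all $y\in S_{-a}$.

\begin{lemma}[Rallying]\label{lem:rally}
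If $v(s)=o$, then replacing any components of $s$ by those of $T^o$ keeps the outcome $o$. Hence, if $v(x,T^o_{-a})\neq o$, then $x$ excludes $o$.
\end{lemma}

\begin{proof}
Replace one component at a time. If $s_a<T^o_a$, we raise to a strategy of colour $o$. If $s_a>T^o_a$, we lower from a strategy whose colour is not $o$. Both operations keep the outcome $o$. The second claim follows by contraposition.
\end{proof}

Suppose that player $b$ overturns the rally to $o$ and obtains $d$. If everybody now rallies to $d$, the support of $o$ disappears, and $b$ may find something better than $d$. The next lemma keeps enough of this support to hold $b$ in place, without giving any new option to the other players.

\begin{lemma}[Keeping the former outcome as a threat]\label{lem:threat}
Let $x$ be a best reply of player $b$ to $T^o_{-b}$. Assume that $d:=v(x,T^o_{-b})$ differs from $o$ and is the colour of $x$. If no player other than $b$ can improve on $T^d$, then the following profile $s$ is a Nash equilibrium:
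\[s_b:=T^d_b,\qquad s_a:=\max(T^o_a,T^d_a)\quad\text{for }a\neq b.\]
\end{lemma}

\begin{proof}
Going from $T^o_{-b}$ to $s_{-b}$ only raises strategies to strategies of colour $d$. So
\[v(z,s_{-b})\in\{d,\,v(z,T^o_{-b})\}\qquad\text{for all }z\in S_b.\]
In particular $v(x,s_{-b})=d$. Since $s_b\geq x$ has colour $d$, also $v(s)=d$. Since $x$ is a best reply to $T^o_{-b}$, the display shows that $b$ cannot improve on $s$.

By Lemma~\ref{lem:rally}, $x$ excludes $o$. By~\eqref{eq:order}, so does $s_b$. Let $a\neq b$ and $z\in S_a$, so that $v(z,s_{-a})\neq o$. Going from $s_{-a}$ to $T^d_{-a}$ only lowers from strategies of colour $o$. Therefore $v(z,s_{-a})=v(z,T^d_{-a})$. Also $v(T^d)=d$, by Lemma~\ref{lem:rally}. As $a$ cannot improve on $T^d$, he cannot improve on $s$.
\end{proof}

So either there is an equilibrium, or another player overturns the new rally. The same outcome may return in this process. To show that the process stops, we record the last strategy with which each player overturned a rally.

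\begin{lemma}[Ascent]\label{lem:ascent}
Every ordered structure is Nash-solvable.
\end{lemma}

\begin{proof}
Suppose that the game has no Nash equilibrium. A \emph{stage} is a pair $(p,a)$, where $p$ is a profile and $a\in A\cup\{\bot\}$, such that the following hold for $o:=v(p)$.
\begin{enumerate}
\item[(i)] For every player $e\neq a$ and every $z\leq p_e$, we have $v(z,p_{-e})=o$.
\item[(ii)] If $a\neq\bot$, then $p_a$ has colour $o$.
\item[(iii)] Some player other than $a$ can improve on $T^o$.
\end{enumerate}
The pair $((0,\dots,0),\bot)$ is a stage, since no profile is an equilibrium. From any stage $(p,a)$ we build another by strictly raising one component of $p$. This contradicts finiteness.

Let $b\neq a$ be given by (iii), let $x$ be a best reply to $T^o_{-b}$, and let $d:=v(x,T^o_{-b})$. Lemma~\ref{lem:rally} gives $v(T^o)=o$, so $d\neq o$, so $x$ excludes $o$. By (i), it follows that $x>p_b$. Lemma~\ref{lem:rally} also gives $v(p_b,T^o_{-b})=o$, so $d=c(x)$ by~\eqref{eq:order}.

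Let $p':=(x,p_{-b})$. Its outcome is $o$ or $d$, and $x$ excludes $o$, so $v(p')=d$. We check that $(p',b)$ is a stage. Condition (ii) has just been shown. Condition (iii) follows from Lemma~\ref{lem:threat}, since there is no equilibrium. For (i), let $e\neq b$ and $z\leq p_e$.
\begin{itemize}
\item If $e=a$, then $p_e$ has colour $o\neq d$. So lowering it to $z$ in $p'$ keeps the outcome $d$.
\item If $e\neq a$, then $v(z,p_{-e})=o$. Raising the strategy of $b$ to $x$ in this profile yields $o$ or $d$, hence $d$.\qedhere
\end{itemize}
\end{proof}

This proof is an algorithm. Let $m:=\sum_a|S_a|$, and suppose that the orders and colours are given. There are at most $m$ stages, and each examines the unilateral deviations from one profile $T^o$. When condition (iii) fails, either the first rally is an equilibrium or Lemma~\ref{lem:threat} provides one. So $O(m^2)$ evaluations of $v$ suffice, although there are $\prod_a|S_a|$ profiles.

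\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
First assume that the strategy sets are finite and the small duels determined. Delete dominated strategies, one at a time, until none remains. Each deletion preserves the hypothesis. An equilibrium of the smaller game is an equilibrium of the larger one, because deviating to the deleted strategy is no better than deviating to one that dominates it. The final game has an equilibrium by Lemmas~\ref{lem:ordering} and~\ref{lem:ascent}.

In general, restrict each player to the finite set given by Lemma~\ref{lem:finite}. The restricted game has an equilibrium by the first case. Each restricted set contains a best reply to every choice of the opponents, so this is an equilibrium of the whole game.
\end{proof}

\section{Applications of the multi-player transfer theorem}\label{sect:app}

Section~\ref{sect:classes} turns the theorem into an equivalence for classes of structures. Section~\ref{sect:borel} combines it with Borel determinacy.

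\subsection{Total tightness and closed classes of structures}\label{sect:classes}

Total tightness requires determinacy of the $2\times2$ substructures for all splits into two teams. Determinacy of the small duels is the part of this requirement where one team is a single player. It is called weak total tightness in~\cite{BCG19}. So the question of~\cite{BCG12} is answered in a stronger form.

\begin{corollary}\label{cor:tt}
For every number of players, a finite structure that is totally tight, or only weakly totally tight, is Nash-solvable.
\end{corollary}

The weaker hypothesis covers more structures. For instance, attach each player to a candidate and let him choose among finitely many levels of support. Let the score of a candidate be any non-decreasing function of the levels of its supporters, and elect the highest score, with ties broken in a fixed order. This structure is ordered. It need not be totally tight: if the outcome of four binary votes is $(x_1\wedge x_3)\vee(x_2\wedge x_4)$, then the teams $\{1,2\}$ and $\{3,4\}$, each restricted to $01$ and $10$, play Matching Pennies.

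\begin{corollary}\label{cor:classes}
Let $\mathcal K$ be a class of structures, finite or not, that is closed under merging players and under deleting strategies. All members of $\mathcal K$ are Nash-solvable iff its two-player members are determined.
\end{corollary}

\begin{proof}
One-player structures are Nash-solvable. The duels of any other member belong to $\mathcal K$, so Theorem~\ref{thm:transfer} gives one implication. For the converse, let the first player prefer the outcomes in $W$ and the second those outside $W$. In an equilibrium the loser cannot improve, so the winner is playing a winning strategy.
\end{proof}

\subsection{Infinite games with simultaneous moves}\label{sect:borel}

The normal form of a game on a tree may have undetermined duels. Theorem~\ref{thm:transfer} should therefore be applied to each round of such a game. The next theorem passes from the rounds to the whole game.

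\begin{definition}[Concurrent games]
A concurrent game has a finite set $A$ of players, a set $Q$ of states and an initial state. Each state $q$ carries a finite structure $G_q$ with players $A$ and outcomes in $Q$, whose strategies are called moves. In each round the players choose moves simultaneously in the structure of the current state, and the outcome is the next state. A strategy chooses a move as a function of all earlier moves of all players. A map $f:Q^\omega\to O$ values the sequence of states, and the players have preferences over $O$.
\end{definition}

We use Martin's theorem~\cite{Martin75}: in an infinite two-player turn-based game of perfect information with countably many positions and a Borel winning set, one player has a winning strategy. The space $Q^\omega$ has the product of the discrete topologies.

\begin{theorem}[From rounds to infinite plays]\label{thm:borel}
Consider a concurrent game where $O$ is countable, each $f^{-1}\{o\}$ is Borel, and the preferences are terminating. If every $G_q$ is Nash-solvable, the game has a Nash equilibrium. In particular it has one if the small duels of every $G_q$ are determined.
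\end{theorem}

The turn-based case is proved in~\cite{LeRoux13}, and two-player concurrent games with determined rounds are treated in~\cite{BBL21}. The proof below uses the threats of Mertens and Neyman~\cite{Mertens87}. The idea of playing a one-round equilibrium for the values that the players can defend is borrowed from the theory of stochastic games, see~\cite{FS22}.

\begin{proof}
Let $\rho_a$ be a rank function for $\prec_a$, as in Remark~\ref{rem:linear}. For a finite sequence of states $u$ and an ordinal $\alpha$, let $\Gamma_a(u,\alpha)$ be the following turn-based game. Play continues from $u$. In each round the team of the other players announces its moves, and then $a$ answers. Player $a$ wins if the outcome has $\rho_a$-rank less than $\alpha$. This condition is Borel, so the game is determined. Let $\alpha_a(u)$ be the least $\alpha$ for which $a$ has a winning strategy.

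We build move profiles $s^0,s^1,\dots$ and the resulting sequences of states $u_0,u_1,\dots$. At time $t$ we keep two objects for each player $a$. One is a winning strategy $\tau_a$ in $\Gamma_a(u_r,\alpha_a(u_t))$, for some $r\leq t$. The other is a partial play $\pi_a$ of that game which follows $\tau_a$ and produces the states $u_t$. Its moves may differ from the actual ones. Initially $r=0$ and $\pi_a$ is empty.

Call a state $q$ good for $a$ if $\pi_a$ can be extended by one round that follows $\tau_a$ and leads to $q$. In that case $\alpha_a(u_tq)\leq\alpha_a(u_t)$. Let $a$ compare the possible next states by preferring a smaller $\alpha_a(u_tq)$ and, in case of a tie, by preferring a good state. These preferences are terminating. Let $s^t$ be a Nash equilibrium for them in the current structure, and let $u_{t+1}$ extend $u_t$ by its outcome.

Against $s^t_{-a}$, player $a$ could reach a good state by following $\tau_a$. So one of two cases holds. Either $\alpha_a(u_{t+1})<\alpha_a(u_t)$, and we restart $\tau_a$ and $\pi_a$ at $u_{t+1}$. Or $\alpha_a(u_{t+1})=\alpha_a(u_t)$ and the new state is good for $a$, and we extend $\pi_a$.

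Let $o$ be the outcome of the infinite play thus built. The ordinals $\alpha_a(u_t)$ do not increase, so they are eventually constant. From then on $\pi_a$ grows into a play that follows one winning strategy and produces the actual states. Hence $\rho_a(o)<\alpha_a(u_t)$ for all $t$.

The equilibrium prescribes $s^0,s^1,\dots$ as long as everybody complies. Suppose that $a$ alone deviates first, in round $t$, and that the next state is $q$. Since $s^t$ is an equilibrium of that round,
\[\alpha_a(u_tq)\geq\alpha_a(u_{t+1})>\rho_a(o).\]
So $a$ has no winning strategy in $\Gamma_a(u_tq,\rho_a(o))$, and the team has one. The team moves first in each round, so this strategy depends on earlier rounds only, and its members can follow it in the concurrent game. Let them do so. The resulting outcome $o'$ satisfies $\rho_a(o')\geq\rho_a(o)$, so $o\not\prec_ao'$.
\end{proof}

No further structure can be allowed in the rounds. One that is not Nash-solvable, followed by absorbing states, already gives a game without equilibrium.

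\section{Limitations of multi-player transfer}\label{sect:lim}

A duel is obtained by first merging players and then deleting strategies. Section~\ref{sect:product} shows that the order of these two operations matters. Section~\ref{sect:three} proves Theorem~\ref{thm:no}.

\subsection{Deleting strategies before merging}\label{sect:product}

\begin{proposition}\label{prop:product}
There is a finite four-player structure that is not Nash-solvable, although deleting any strategies and then merging the players into any two teams always gives a determined structure.
\end{proposition}

\begin{proof}
A proposer chooses $p\in\{1,2,3,4\}$, and three voters choose the bits of $y=y_1y_2y_3$. Let $R_p$ consist of the first $p$ words of the list $000,100,110,111$. The outcome is $r$ (rejection) if $y\in R_p$, and $o_p$ otherwise.

Membership in $R_p$ is decided by a tree in which each voter owns at most one node. This is clear for $R_1$ and $R_2$. For $R_3$, test that $y_3=0$, and then that $y_2=0$ or $y_1=1$. For $R_4$, read $y_2$; test that $y_3=0$ if $y_2=0$, and that $y_1=1$ if $y_2=1$.

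Delete some strategies, form two teams, and let $W$ be the winning set of the proposer's team. Put $Y_p:=\{y\mid v(p,y)\in W\}$. If $r\in W$, each $Y_p$ is $R_p$ or everything. Otherwise each $Y_p$ is the complement of $R_p$ or empty. In both cases the $Y_p$ form a chain. Take a remaining proposal $p$ with greatest $Y_p$. By backward induction on the tree for $R_p$, either the proposer's team can force $y\in Y_p$, or the other team can force $y\notin Y_p$. In the first case the proposer's team wins with $p$. In the second case the other team wins against every remaining proposal.

Now let the proposer have the preference $r\prec o_1\prec o_2\prec o_3\prec o_4$. Voter 1 prefers $r$ to every $o_p$. Voter 2 ranks $o_2$ below $r$ and the other outcomes above $r$. Voter 3 ranks $o_3$ and $o_4$ below $r$ and the other outcomes above $r$. The table lists all the profiles on which the proposer cannot improve, with a voter who can.
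\[
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
y&000&000&100&110&111&010,\,011&001,\,101\\\hline
p&1,3,4&2&1&2&3&4&4\\\hline
\text{voter}&2&3&1&2&3&1&3\\\hline
\end{array}
\]
So there is no Nash equilibrium.
\end{proof}

\subsection{Slices, merges and preferences of bounded height}\label{sect:three}

In this section the players are $1$, $2$ and $3$, counted modulo $3$. Whether a profile is an equilibrium depends only on its outcome and on the outcomes that each player can reach from it. The next definition isolates these data.

\begin{definition}[Cells]
A cell over $O$ is a tuple $\gamma=(o^\gamma,M_1^\gamma,M_2^\gamma,M_3^\gamma)$ with $o^\gamma\in M_i^\gamma\subseteq O$ for all $i$. Given preferences, it is stable if there are no $i$ and $m\in M_i^\gamma$ such that $o^\gamma\prec_im$.
\end{definition}

Any list of cells can be placed in a structure whose slices and merges are determined. The construction combines two known devices. Agreement on a cell works as in Maskin's mechanism for Nash implementation~\cite{Maskin99}. Two players who choose each other decide the outcome by a modular sum, as in the three-player examples of~\cite{Gurvich89,LeRoux14}. The second rule below is what makes the remaining slices determined.

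\begin{lemma}[Embedding of cells]\label{lem:cells}
Given a finite non-empty set of cells over a finite set $O$, one can build in polynomial time a three-player structure with outcomes $O':=O\sqcup\{t_1,t_2,t_3\}$ such that:
\begin{enumerate}
\item every slice is determined, and so is every structure obtained by merging two players;
\item for all preferences over $O'$, if some cell is stable, then there is a Nash equilibrium;
\item if no cell is stable, and each player $i$ prefers $t_i$ to every other outcome, then there is no Nash equilibrium.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $O'$ with a cyclic group and fix $o_*\in O$. A strategy of player $i$ is either one of the cells or a pair $(j,k)$ with $j\neq i$ and $k\in O'$. In the latter case we say that $i$ calls $j$ with $k$. The outcome is given by the first rule that applies.
\begin{enumerate}
\item[(R1)] If two players call each other, with $k$ and $k'$, the outcome is $k+k'$.
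\item[(R2)] If $i$ calls $i-1$ with $k$, and $i-1$ plays a cell $\gamma$, the outcome is $k$ if $k\in M_i^\gamma$, and $o^\gamma$ otherwise.
\item[(R3)] If at least two players play the same cell $\gamma$, the outcome is $o^\gamma$.
\item[(R4)] If exactly one player $i$ calls, the outcome is $t_i$.
\item[(R5)] Otherwise the outcome is $o_*$.
\end{enumerate}
With three players, the condition of (R1) holds for at most one pair, that of (R2) holds for at most one $i$, and the two conditions never hold together. So the outcome is well defined, and the following facts hold.
\begin{enumerate}
\item[(a)] If $i$ calls $j$, then $j$ can obtain any outcome by calling back, whatever the third player does.
\item[(b)] If $i-1$ plays $\gamma$, then $i$ can obtain any outcome in $M_i^\gamma$, whatever $i+1$ does.
\item[(c)] If both opponents of $i$ play $\gamma$, then the outcome lies in $M_i^\gamma$.
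\end{enumerate}

By (a), two merged players can force any outcome, and so can the called player in the slice that fixes a call. These structures are determined. Consider the slice where $i-1$ plays $\gamma$, and let $W$ be the winning set of $i$. If $W$ meets $M_i^\gamma$, then $i$ wins by (b). Otherwise $i+1$ wins by playing $\gamma$, by (c). This proves the first claim.

If $\gamma$ is stable, then $(\gamma,\gamma,\gamma)$ is a Nash equilibrium, by (R3) and (c). This proves the second claim.

For the third claim, consider any profile.
\begin{itemize}
\item Two players call each other. By (a), each can obtain his best outcome, and at least one of them does not have it yet.
\item Some player $j$ is called, and (R1) does not apply. The outcome lies in $O$, or is $t_i$ for the only caller $i$. So it is not $t_j$, and $j$ can improve by (a).
\item Nobody calls, and the three cells are not all equal. The outcome lies in $O$. Some player $i$ faces two different cells. By calling $i+1$ he obtains $t_i$, through (R4).
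\item Everybody plays the same cell. It is not stable, so somebody can improve by (b).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Write $[o,i,o']$ for the cell with outcome $o$, with $M_i=\{o,o'\}$, and with $M_j=\{o\}$ for $j\neq i$. For terminating preferences, it is unstable iff $o\prec_io'$.

The problem is in coNP: by Remark~\ref{rem:linear}, three linear orders without equilibrium certify a negative answer. For hardness, take a formula $\varphi$ in conjunctive normal form with three literals in each clause. We build a structure in $\mathcal D_h$ that is Nash-solvable iff $\varphi$ is unsatisfiable. Taking $\varphi$ satisfiable then also proves the first assertion of the theorem.

A constraint $\kappa$ assigns literals $\kappa(i)$ to two or three players. We use constraints of two kinds:
\begin{itemize}
\item for each clause $\ell_1\vee\ell_2\vee\ell_3$, the constraint with $\kappa(i)=\ell_i$ for all $i$;
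\item for each literal $\ell$ and all $i\neq j$, the constraint with $\kappa(i)=\ell$ and $\kappa(j)=\neg\ell$.
\end{itemize}
Let $O$ consist of the literals, one outcome $o_\kappa$ for each constraint, and further outcomes $e_0,\dots,e_h$. Apply Lemma~\ref{lem:cells} to the following cells:
\begin{itemize}
\item $[e_k,i,e_{k+1}]$, for all players $i$ and all $k<h$;
\item $[\neg\kappa(i),i,o_\kappa]$, whenever $\kappa(i)$ is defined;
\item for each $\kappa$, the cell with outcome $o_\kappa$, where $M_i=\{o_\kappa,\kappa(i)\}$ if $\kappa(i)$ is defined and $M_i=\{o_\kappa\}$ otherwise.
\end{itemize}
If some $\prec_i$ has height at most $h$, one of the cells $[e_k,i,e_{k+1}]$ is stable. So the structure belongs to $\mathcal D_h$.

Suppose that it is not Nash-solvable, and take linear preferences without equilibrium. Then no cell is stable. Say that $i$ believes $\ell$ if $\neg\ell\prec_i\ell$. The beliefs of each player form a truth assignment. For each constraint $\kappa$, some $i$ satisfies $\neg\kappa(i)\prec_io_\kappa\prec_i\kappa(i)$, and so believes $\kappa(i)$. By the constraints of the second kind, the three assignments coincide. By those of the first kind, this assignment satisfies $\varphi$.

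Conversely, fix an assignment that satisfies $\varphi$. Let each player $i$ rank the outcomes linearly in the following blocks, from worst to best: first $e_0\prec_i\dots\prec_ie_h$; the false literals; the $o_\kappa$ such that $\kappa(i)$ is true; the true literals; the other $o_\kappa$; the $t_j$ with $j\neq i$; and last $t_i$. The cells of the first two families are then unstable. So are those of the third, since every constraint contains a true literal. By Lemma~\ref{lem:cells}, there is no Nash equilibrium.
\end{proof}

Adding players with a single strategy gives the same complexity for every fixed number of players above three.

Theorem~\ref{thm:no} also limits criteria that have not been proposed yet. A finite two-player structure is determined iff the outcome sets of its rows and those of its columns define dual monotone Boolean functions. This can be decided in quasi-polynomial time~\cite{FK96}. So, unless every problem in NP has a quasi-polynomial algorithm, no polynomial-time procedure can decide three-player Nash-solvability by testing the determinacy of auxiliary two-player structures. (Hardness was already known for a cooperative analogue, the stability of effectivity functions~\cite{MHN93}.)

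\section{Conclusion}\label{sect:concl}

Determinacy transfers into Nash equilibrium for any finite number of players, provided that it holds in all duels between one player and the others. No assumption on the cardinality of the strategy sets is needed, and the assumption on the preferences is the one that a single player already requires. For finite structures the hypothesis can be checked on $2\times2$ tables. It also suffices that it hold in each round of an infinite concurrent game with a Borel outcome function.

Two natural weakenings fail. Restricting the players before merging them is not enough. Determinacy of slices and merges is not enough either, even together with equilibria for all preferences of a given height. By the hardness result, an efficiently checkable condition such as that of Theorem~\ref{thm:transfer} cannot also be necessary, unless $\mathrm P=\mathrm{NP}$.

Both counterexamples use a player with more than two strategies. We do not know whether a structure with two strategies per player is Nash-solvable as soon as every split into two teams is determined.

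\end{document}
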